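\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lrar}{\longrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\stmod}{\operatorname{stmod}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Tate}{\widehat{\textup{H}}}
\newcommand{\Coh}{\textup{H}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\gel}{\operatorname{gel}}
\newcommand{\kos}[1]{k/\!/#1}
\newcommand{\cH}{\mathcal{H}}
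\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Nilpotence of ghosts for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ a field of characteristic $p$. The ghost
number of $kG$ is the nilpotency index of the ideal of maps killed by Tate
cohomology in the thick subcategory generated by $k$. It equals one exactly
when Freyd's generating hypothesis holds. We prove that the ghost number is
finite if and only if the centraliser of every element of order $p$ is
$p$-nilpotent, which disproves a conjecture of Christensen and Wang. When it
is finite we bound it in terms of a Sylow $p$-subgroup. We also compute it
for every group with periodic cohomology. The main step in this computation
is that the generalised quaternion and semidihedral groups of order $4q$
have ghost number $q+1$.
\end{abstract}

\maketitle

\tableofcontents

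\section{Introduction}

Freyd's generating hypothesis (GH) in stable homotopy theory~\cite{Freyd} has
a counterpart for a finite group $G$ and a field $k$ whose characteristic $p$
divides $|G|$. A map in the stable module category is a \emph{ghost} if it
induces zero in Tate cohomology. The GH for $kG$ asserts that all ghosts are
trivial in $\thick_G(k)$, the thick subcategory of $\stmod(kG)$ generated by
the trivial module. Chebolu, Christensen and Min\'a\v{c}~\cite{CCMper} proved
that a group with periodic cohomology satisfies the GH precisely when its
Sylow $p$-subgroup is $C_2$ or $C_3$. The same answer had been found for
$p$-groups in~\cite{BCCM}, and Carlson, Chebolu and Min\'a\v{c}~\cite{CarCM}
established it for all finite groups.

One is therefore led to ask how badly the GH fails. The \emph{ghost number}
$\gn(kG)$ is the least $m$ such that every composite of $m$ ghosts in
$\thick_G(k)$ is trivial. The \emph{generating number} $\gen(kG)$ is the least
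$m$ such that every object of $\thick_G(k)$ can be built in $m$ steps from
sums of suspensions of $k$. Each is $\infty$ if no such $m$ exists, and
$\gn(kG)\le\gen(kG)$. These invariants were studied in
\cite{CCMghosts,CW1,CW2}. Christensen and Wang showed that the ghost number is
finite when $k$ generates the stable category of the principal block $B_0$,
and conjectured that it is finite for every group~\cite[\S4.2]{CW2}. Our first
theorem shows that their sufficient condition is also necessary. Recall that
a group is \emph{$p$-nilpotent} if it has a normal $p$-complement. We write
$t(P)$ for the Loewy length of $kP$.

\begin{thm}\label{thm:main}
Let $G$ be a finite group, let $k$ be a field whose characteristic $p$ divides
$|G|$, and let $P$ be a Sylow $p$-subgroup of $G$, of $p$-rank $r$. The
following conditions are equivalent.
\begin{enumerate}
\item The centraliser of each element of order $p$ in $G$ is $p$-nilpotent.
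\item The ghost number of $kG$ is finite.
\item The generating number of $kG$ is finite.
\item There is an $m$ such that every composite of $m$ ghosts in the stable
category $\StMod(B_0)$ of all $B_0$-modules is trivial.
\item $\thick_G(k)=\stmod(B_0)$.
\end{enumerate}
When they hold,
\[
 \gn(kP)\le\gn(kG)\le\gen(kG)\le r\cdot\gen(kP),
\]
and if $P$ is abelian then also $\gen(kG)\le t(P)-1$.
\end{thm}

The equivalence of (1) and (5) is due to Benson, Carlson and
Robinson~\cite{BCR} and Benson~\cite{Ben95}. The passage from (5) to
finiteness, and the lower bound, come from~\cite{CW2}. What is new is the
implication $(2)\implies(1)$, together with the upper bounds.

For the groups treated in~\cite{CCMper} we obtain the exact value.

\begin{thm}\label{thm:periodic}
Suppose that $G$ has periodic cohomology over $k$, so that $P$ is cyclic or
generalised quaternion. Then
\[
\gn(kG)=\gen(kG)=
\begin{cases}
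\lfloor |P|/2\rfloor & \text{if $P$ is cyclic,}\\
|P|/4+1 & \text{if $P$ is generalised quaternion and $G$ is $2$-nilpotent,}\\
\infty & \text{otherwise.}
\end{cases}
\]
\end{thm}

The classification in~\cite{CCMper} amounts to saying when this number is
$1$. The first line was known when $P$ is normal in $G$~\cite{CCMghosts,CW2},
and Altunbulak Aksu and Green~\cite{AG2} proved that $\gn(kQ_8)=3$. For the
larger quaternion groups the known bounds were $|P|/4+1$ and $|P|/2$, and it
was left open in~\cite{AG1} whether the upper one is attained, for these groups
and for the semidihedral groups. We show that the lower one is correct.

\begin{thm}\label{thm:maxclass}
Let $k$ have characteristic $2$ and let $P$ be a generalised quaternion,
semidihedral or dihedral $2$-group of order $4q\ge16$. Then
$\gn(kP)=\gen(kP)=q+1$.
\end{thm}

The dihedral case is a theorem of Christensen and Wang~\cite{CW1}; our proof
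treats the three families together.

As a consequence we find all finite groups with ghost number two
(Corollary~\ref{cor:two}). The condition $\gn(kG)\le m$ turns out to depend
only on the Sylow $p$-subgroup for $m\le2$, and for no larger $m$. Two
questions remain open. We do not know whether $\gn(kG)=\gn(kP)$ whenever the
left side is finite, although we prove this when $P$ has rank one or is an
elementary abelian $2$-group. Nor do we settle the conjecture of~\cite{CW1}
that $\gn(kG)=\gen(kG)$ for all $G$; Theorem~\ref{thm:main} shows only that
the two are finite together.

Section~\ref{sec:prelim} collects the background and deduces
Theorems~\ref{thm:main} and~\ref{thm:periodic} from the later sections.
Section~\ref{sec:examples} gives examples, which are not needed for the proofs.
The upper bounds are proved in Section~\ref{sec:finite},
Theorem~\ref{thm:maxclass} in Section~\ref{sec:maxclass}, and the implication
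$(2)\implies(1)$ in Section~\ref{sec:infinite}. These three sections are
independent of one another. Standard facts about modules and varieties can be
found in~\cite{BenBook}.

\section{Background from representation theory}\label{sec:prelim}

\subsection{Generating length}

The \emph{generating length} $\gel(M)$ of a module $M$ is the least $m$ such
that every composite of $m$ ghosts in $\StMod(kG)$ starting at $M$ is trivial.
We recall its basic properties from~\cite{Chr,CW1}. It is unchanged by
$\Omega$ and does not increase on passing to a summand. On a direct sum it is
the supremum of the lengths of the summands, and $\gel(k)=1$. In a triangle,
the length of each term is at most the sum of the lengths of the other two. In
particular, the generating length of a module over a $p$-group is at most its
Loewy length.

Let $\la k\ra_1\subseteq\stmod(kG)$ consist of the finite sums of suspensions
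of $k$. Let $\la k\ra_m$ consist of the summands of modules $X$ which lie in a
triangle $X'\to X\to X''$ with $X'\in\la k\ra_1$ and $X''\in\la k\ra_{m-1}$. A
finite-dimensional module $M$ is compact, so $\gel(M)\le m$ if and only if
$M\in\la k\ra_m$; see~\cite{Chr} and~\cite[Prop.~2.2.4]{BvdB}. Thus $M$ has
finite length exactly when it lies in $\thick_G(k)$, and $\gen(kG)$ is the
supremum of these finite lengths. It also follows that restriction to a
subgroup does not increase the length of $M$.

\begin{lemma}\label{lem:field}
The generating length of a finite-dimensional module is unchanged by a field
extension $k'/k$.
\end{lemma}

\begin{proof}
Form a tower $M=M_0\to M_1\to\cdots$ in which $M_{i+1}$ is the cone of a map to
$M_i$, surjective in Tate cohomology, from a sum of suspensions of $k$. Then
$\gel(M)$ is the least $m$ for which $M\to M_m$ is trivial. The functor
$k'\otimes_k-$ is faithful and commutes with Tate cohomology, so it produces a
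tower of the same kind, with the same least $m$.
\end{proof}

\begin{lemma}\label{lem:pnil}
Let $C$ be a $p$-nilpotent group with Sylow $p$-subgroup $Q$. Then restriction
$\thick_C(k)\to\stmod(kQ)$ is fully faithful.
\end{lemma}

\begin{proof}
Restriction $\Tate^*(C,k)\to\Tate^*(Q,k)$ is an isomorphism, with inverse given
by inflation. Apply the thick subcategory argument in each variable.
\end{proof}

\subsection{Koszul modules}\label{subsec:koszul}

Let $R_G$ be $\Coh^*(G,k)$ if $p=2$, and its even part if $p$ is odd. This is a
finitely generated commutative algebra of Krull dimension $r$. If $H\le G$ and
$X$ is a finite-dimensional $kH$-module, then $\Coh^*(H,X)$ is finitely
generated over $R_G$.

For $\zeta\in R_G$ homogeneous of degree $d>0$, let $\kos{\zeta}$ be the cone
of $\zeta\colon\Omega^dk\to k$. It is a suspension of Carlson's module
$L_\zeta$, and $\zeta^2$ acts on it as zero. The module $X\otimes\kos{\zeta}$
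is the cone of the action of $\zeta$ on $X$. Hence it lies in $\thick_G(k)$ if
$X$ does, and a map $f\colon X\to X'$ with $\zeta f=0$ extends over
$X\to X\otimes\kos{\zeta}$. If $R_G/(\zeta_1,\dots,\zeta_s)$ is
finite-dimensional, then $\kos{\zeta_1}\otimes\dots\otimes\kos{\zeta_s}$ has
trivial variety and so is projective.

\subsection{Known results}

\begin{thm}[Benson, Carlson and Robinson \cite{BCR}; Benson \cite{Ben95}]
\label{thm:Benson}
Let $k$ be algebraically closed. If the centraliser of each element of order
$p$ in $G$ is $p$-nilpotent, then $\thick_G(k)=\stmod(B_0)$.
\end{thm}

\begin{thm}\label{thm:known}
Let $P$ be a non-trivial $p$-group.
\begin{enumerate}
\item[(a)] \cite[\S4.2]{CW2} If $P$ is a Sylow subgroup of $G$ and
$\thick_G(k)=\stmod(B_0)$, then $\gn(kP)\le\gn(kG)$.
\item[(b)] \cite{CCMghosts} If $P$ has periodic cohomology then
$\gn(kP)=\gen(kP)$. If $P$ is cyclic then this number is
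$\lfloor|P|/2\rfloor$.
\item[(c)] \cite{AG2} If $p=2$ then $\gn(kQ_8)=3$.
\item[(d)] \cite[Thm.~4.3]{CW1} If $Z\le P$ is central of order $p$, then
$\gn(kP)\ge t(P/Z)$.
\item[(e)] \cite{CW1} If $|P|=p^m$, then $\gn(kP)\ge(m-1)(p-1)+1$.
\end{enumerate}
\end{thm}

\subsection{Deduction of Theorems~\ref{thm:main} and~\ref{thm:periodic}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(4)\implies(3)\implies(2)$ are immediate, and
$(2)\implies(1)$ is Theorem~\ref{thm:infinite}. Assume (1), and let $M$ be in
$\stmod(B_0)$. Then $\bar k\otimes_kM$ lies in the principal block of
$\bar kG$, since the principal idempotent is defined over $\mathbb F_p$. By
Theorem~\ref{thm:Benson} and Lemma~\ref{lem:field}, $M$ has finite generating
length. This gives (5). Now assume (5), and let $m$ bound the generating
lengths of the simple $B_0$-modules. The radical filtration shows that every
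$B_0$-module has generating length at most $m$ times the Loewy length of $B_0$,
which gives (4). The lower bound is Theorem~\ref{thm:known}(a), and the upper
bounds are Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Suppose that $P$ is cyclic and $x\in P$ has order $p$. An automorphism of $P$ of
order prime to $p$ which fixes $x$ is trivial, so $C_G(x)$ is $p$-nilpotent by
Burnside's transfer theorem. Thus (1) holds.

Suppose that $P$ is generalised quaternion, with involution $z$. For
$1\ne Q\le P$ we have $N_G(Q)\le C_G(z)$, because $z$ is the only involution in
$Q$. By Frobenius's normal complement theorem, $C_G(z)$ is $2$-nilpotent if and
only if $G$ is. Thus (1) holds exactly when $G$ is $2$-nilpotent.

If (1) fails, both numbers are infinite. If it holds, then since $r=1$,
Theorems~\ref{thm:main} and~\ref{thm:known}(b) show that both equal $\gn(kP)$.
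This is given by Theorem~\ref{thm:known}(b,c) and Theorem~\ref{thm:maxclass}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The group $SL_2(3)$ when $p=2$}

The group $G=SL_2(3)=Q_8\rtimes C_3$ has a central involution and is not
$2$-nilpotent. So $\gn(kG)=\infty$, although $\gn(kQ_8)=3$.

The argument of Section~\ref{sec:infinite} is easy to follow here. Take
$k\supseteq\mathbb F_4$, let $Z$ be the centre of $G$, and consider the
permutation module $k[G/Z]=kA_4$. It has three indecomposable summands, the
projective covers of the simple $kA_4$-modules, and only the cover of $k$ has
non-zero Tate cohomology over $G$. If the ghost number were finite, then this
summand would lie in $\thick_G(k)$, and there would be no stable maps between
it and the other two. But the stable endomorphism ring of $k[G/Z]$ is $kA_4$,
which has only one block.

Similarly, $C_3\times S_3$ has infinite ghost number at $p=3$. This group was
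examined by computer in~\cite{Wang} in connection with the finiteness question.

\subsection{The alternating group $A_4$ when $p=2$}\label{subsec:A4}

Suppose that $G$ satisfies (1) and that $P\cong(C_2)^r$. Then $t(P)=r+1$, so
Theorems~\ref{thm:main} and~\ref{thm:known}(e) give
\[
 \gn(kG)=\gen(kG)=r .
\]
This applies to $SL_2(2^r)$, whose involution centralisers are Sylow
$2$-subgroups. It also shows that $\gn(kA_4)=2$; the bounds in~\cite{CW2} were
$2$ and $4$.

\subsection{Ghost number two}

\begin{cor}\label{cor:two}
A finite group has ghost number two if and only if its Sylow $p$-subgroup is
$C_4$, $C_5$ or $C_2\times C_2$.
\end{cor}

\begin{proof}
If $\gn(kG)=2$ then $\gn(kP)\le2$ by Theorem~\ref{thm:main}. By
Theorem~\ref{thm:known}(e), $P$ has prime order or order $4$. The cyclic groups
are covered by Theorem~\ref{thm:periodic}. Suppose that $P=C_2\times C_2$. An
automorphism of $P$ of odd order which fixes an involution is trivial, so (1)
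holds by Burnside's transfer theorem. Hence $\gn(kG)=2$ by
Section~\ref{subsec:A4}.
\end{proof}

Thus the Sylow subgroup decides whether $\gn(kG)\le2$. The pair $Q_8$ and
$SL_2(3)$ shows that for $m\ge3$ it does not decide whether $\gn(kG)\le m$.

\section{Groups for which the ghost number is finite}\label{sec:finite}

In this section we prove the upper bounds in Theorem~\ref{thm:main}. Near a
non-zero point of the cohomology variety we can replace $G$ by a centraliser,
and then by a $p$-group. Koszul modules convert this local information into a
global bound.

\subsection{Reduction to a centraliser}

In this subsection $k$ is algebraically closed. Let $V_G$ be the maximal ideal
spectrum of $R_G$. For an elementary abelian $p$-group $E$, let $V_E^+$ be the
set of points of $V_E$ which come from no proper subgroup. Quillen's
stratification theorem~\cite{Quillen} identifies the points of $V_G$ with the
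$G$-conjugacy classes $[E,u]_G$ of pairs consisting of an elementary abelian
$p$-subgroup $E$ and a point $u\in V_E^+$. The stabiliser of such a pair is
$C_G(E)$, and for $H\le G$ the map $V_H\to V_G$ sends $[E,u]_H$ to $[E,u]_G$.
The origin corresponds to $E=1$.

The next lemma is in the spirit of Quillen's work and of the equivalence of
categories in~\cite[\S4]{Ben95}. We prove it in the form that we need.

\begin{lemma}\label{lem:local}
Let $v=[E,u]_G$, $C=C_G(E)$ and $w=[E,u]_C$. For each finite-dimensional
$kG$-module $X$, restriction induces an isomorphism of completions
\[
 \Coh^*(G,X)^\wedge_v\lrar\Coh^*(C,X)^\wedge_w .
\]
\end{lemma}

\begin{proof}
Restriction, transfer and conjugation are $R_G$-linear, so we may complete
throughout at $v$. For $H\le G$, the ring $(R_H)^\wedge_v$ is a finite product
of local rings, indexed by the points of $V_H$ above $v$. Let
$e\in(R_C)^\wedge_v$ be the idempotent belonging to $w$. The map in question is
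$\phi(x)=e\res_C(x)$. Let $\psi$ be the transfer, restricted to
$e\Coh^*(C,X)^\wedge_v$. For $y=ey$ the Mackey formula gives
\[
 \phi\psi(y)=\sum_{CgC}\tr_{D}^{C}
 \bigl(\res_D(e)\,\res_D({}^ge)\,\res_D({}^gy)\bigr),
 \qquad D=C\cap{}^gC .
\]
The idempotent $\res_D(e)\res_D({}^ge)$ vanishes unless some point $[E',u']_D$
maps both to $w$ and to ${}^gw$. The pair $(E,u)$ is fixed by $C$, and
${}^g(E,u)$ is fixed by ${}^gC$, so this forces $(E,u)=(E',u')={}^g(E,u)$. Hence
$g\in C$, and $\phi\psi$ is the identity.

The other composite $\psi\phi$ is multiplication by
$\tr(e)\in(R_G)^\wedge_v$. Taking $X=k$, we see that $\tr(e)$ is a non-zero
idempotent of a local ring. Therefore $\tr(e)=1$.
\end{proof}

For a non-zero point $v\in V_G$ and finite-dimensional modules $X$ and $Y$, put
\[
 [X,Y]^G_v=\Bigl(\bigoplus_{i\ge0}\uHom_G(\Omega^iX,Y)\Bigr)^\wedge_v .
\]
A finite-dimensional graded $R_G$-module vanishes on completion at $v$. So
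$[X,Y]^G_v$ is the completion of $\Coh^*(G,X^*\otimes Y)$, it is unchanged by
suspension, and it takes triangles in either variable to exact sequences.

Suppose that $G$ satisfies condition (1) of Theorem~\ref{thm:main}, and let
$v=[E,u]_G$ be non-zero. Then $C_G(E)$ is $p$-nilpotent. Let $Q$ be any Sylow
$p$-subgroup of it, and write $w=[E,u]_Q$. By Lemmas~\ref{lem:local}
and~\ref{lem:pnil}, restriction gives a natural isomorphism
\begin{equation}\label{eq:local}
 [X,Y]^G_v\cong[X,Y]^Q_w\qquad\text{for }X,Y\in\thick_G(k).
\end{equation}

\subsection{Composites of eventual ghosts}

The field is now arbitrary again. As in~\cite{CarCM2}, a map $f$ of
finite-dimensional modules is an \emph{eventual ghost} if $\Tate^i(G,f)=0$ for
all sufficiently large $i$. Over an algebraically closed field, this says that
$[k,f]^G_v=0$ for all $v\ne0$, because a finitely generated graded
$R_G$-module supported at the origin is finite-dimensional.

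\begin{prop}\label{prop:eventual}
Suppose that $G$ satisfies condition \textup{(1)} of Theorem~\ref{thm:main}.
Then every composite of $r\cdot\gen(kP)$ eventual ghosts in $\thick_G(k)$ is
trivial. If $P$ is abelian, so is every composite of $t(P)-1$ of them.
\end{prop}

\begin{proof}
Put $m=\gen(kP)$. We first show that a composite $f\colon X\to Y$ of $m$
eventual ghosts in $\thick_G(k)$ is killed by a power of the ideal
$R_G^{>0}$. The restriction of $X$ to any $p$-subgroup lies in $\la k\ra_m$.
This remains true after extending scalars, so for this step we may take $k$ to
be algebraically closed. Let $v\ne0$, and choose $Q$ and $w$ as
in~\eqref{eq:local}. Each factor of $f$ induces zero on $[k,-]^Q_w$. By
exactness and induction on $j$, a composite of $j$ maps with this property
induces zero on $[W,-]^Q_w$ for every $kQ$-module $W$ in $\la k\ra_j$. Taking
$W=X$, we find that $f$ is zero in $[X,Y]^Q_w\cong[X,Y]^G_v$. Since this holds
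for all $v\ne0$, the module $R_Gf$ is finite-dimensional, as required.

Now consider $r$ composable maps $f_j\colon X_{j-1}\to X_j$ of this kind.
Choose a homogeneous system of parameters $\zeta_1,\dots,\zeta_r$ of $R_G$ with
$\zeta_jf_j=0$. Then $f_j$ extends over $X_{j-1}\otimes\kos{\zeta_j}$. By
induction, $f_r\cdots f_1$ factors through
$X_0\otimes\kos{\zeta_1}\otimes\dots\otimes\kos{\zeta_r}$, which is projective.

Finally let $P$ be abelian. We may again take $k$ to be algebraically closed.
For each non-zero $w=[E,u]_P$, the group $P$ is a Sylow subgroup of $C_G(E)$,
so~\eqref{eq:local} holds with $Q=P$. Hence an eventual ghost in $\thick_G(k)$
restricts to an eventual ghost over $P$. Given $t(P)-1$ composable ones,
starting at $X$, choose $i$ so that they all vanish on $\Tate^i(P,-)$. After
applying $\Omega^{-i}$ we have $t(P)-1$ maps of $kP$-modules which vanish on
$\uHom_P(k,-)$. The projective-free part of the $kP$-module $\Omega^{-i}X$ has
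a filtration of length $t(P)-1$ whose quotients are sums of copies of $k$, so
the composite is trivial over $P$. Restriction to $P$ is faithful, so it is
trivial over $G$.
\end{proof}

\begin{thm}\label{thm:upper}
If $G$ satisfies condition \textup{(1)} of Theorem~\ref{thm:main}, then
$\gen(kG)\le r\cdot\gen(kP)$. If moreover $P$ is abelian, then
$\gen(kG)\le t(P)-1$.
\end{thm}

\begin{proof}
Let $M_0\in\thick_G(k)$. Having constructed $M_j$, choose finitely many
homogeneous generators of the $R_G$-module
$\bigoplus_{i\ge0}\Tate^i(G,M_j)$. They define a map $F_j\to M_j$ with
$F_j\in\la k\ra_1$; let $M_{j+1}$ be its cone. Then $M_j\to M_{j+1}$ is an
eventual ghost in $\thick_G(k)$, and the fibre of $M_0\to M_m$ lies in
$\la k\ra_m$ by the octahedral axiom. If $m$ is one of the bounds in
Proposition~\ref{prop:eventual}, then $M_0\to M_m$ is trivial, so $M_0$ is a
summand of this fibre.
\end{proof}

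\section{Quaternion and semidihedral groups}\label{sec:maxclass}

Here we prove Theorem~\ref{thm:maxclass}. Let $P$ be as in the theorem, so that
$q\ge4$. Put $n=2q$ and $A=kP$, let $J$ be the radical of $A$, and let
$\bar A=A/\soc A$. Thus $J=\Omega k$ and $\bar A=\Omega^{-1}k$.

The quotient of $P$ by its centre is dihedral of order $2q$, and its group
algebra has Loewy length $q+1$. So $\gn(kP)\ge q+1$ by
Theorem~\ref{thm:known}(d). It remains to show that every finite-dimensional
module has generating length at most $q+1$. The plan is to remove one layer of
copies of $k$ and $\Omega^{-1}k$, leaving a module over a string algebra of a
very restricted shape. String modules were used for the dihedral groups
in~\cite{CW1}, and generators like those below were used for $Q_8$
in~\cite{AG2}.

\subsection{Generators for the group algebra}

A \emph{word} is an alternating product of the letters $x$ and $y$. Words act on
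the left, so we say that a word \emph{starts} with its rightmost letter and
\emph{finishes} with its leftmost letter. Put
\[
 \alpha'=(xy)^{q-1},\quad \beta'=(yx)^{q-1},\quad
 \alpha=\alpha'x,\quad \beta=\beta'y .
\]
The following is a weak form of well-known presentations~\cite{Dade,Erdmann}.
We include a proof which is valid over any field of characteristic $2$.

\begin{lemma}\label{lem:pres}
We have $\soc A=J^n$. There are $x,y\in J$ and $b,c\in k$ such that the words of
length less than $n$ form a basis of $\bar A$, and $x^2=b\beta$ and
$y^2=c\alpha$ in $\bar A$.
\end{lemma}

\begin{proof}
Let $\la g\ra$ be the cyclic subgroup of index two. By Jennings's theorem,
\[
 \sum_i\dim(J^i/J^{i+1})\,T^i=(1+T)^2(1+T^2)(1+T^4)\cdots(1+T^q)
 =1+2T+\dots+2T^{n-1}+T^n .
\]
In particular $\soc A=J^n$. The group $P$ is generated by two elements $s,s'$
outside $\la g\ra$, and their squares lie in $\la g^q\ra$. As
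$g^q-1\in J^q\subseteq J^3$, the elements $x=s-1$ and $y=s'-1$ have squares in
$J^3$. So the two words of length $i$ span $J^i/J^{i+1}$, and they form a basis
of it for $1\le i\le n-1$. Their classes do not change if we alter $x$ or $y$
by an element of $J^2$.

Suppose that $x^2\in J^j$ with $3\le j\le n-1$. Write
$x^2\equiv\lambda w+\mu w'$ modulo $J^{j+1}$, where $w$ and $w'$ are the words of
length $j$ finishing with $x$ and $y$. If $j\le n-2$, comparing $x\cdot x^2$
with $x^2\cdot x$ modulo $J^{j+2}$ gives $\mu=\lambda$ for $j$ even and $\mu=0$
for $j$ odd. Let $h$ be the word of length $j-1$ finishing with $y$. Modulo
$J^{j+1}$ we have $h^2\equiv0$, and $xh+hx$ is $w+w'$ for $j$ even and $w$ for
$j$ odd. So $(x+\lambda h)^2$ lies in $J^{j+1}$ if $j\le n-2$, and is congruent
to $\mu\beta$ if $j=n-1$. By induction we obtain the required $x$. Then treat
$y$ in the same way.
\end{proof}

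We never use the values of $b$ and $c$, so we are free to interchange $x$ and
$y$.

\subsection{Strings and bands}

The algebra $\Lambda=A/J^{n-1}$ is the quotient of $k\la x,y\ra$ by $x^2$, $y^2$
and the words of length $n-1$. It is a string algebra, so each indecomposable
finite-dimensional $\Lambda$-module $X$ is a string or a band
module~\cite{ButlerRingel}. We need the following description. There is a
graph, which is a line or a cycle, whose edges are oriented and labelled
alternately $x$ and $y$. The module $X$ is a direct sum of non-zero subspaces
$X_\sigma$ indexed by the vertices. A letter maps $X_\sigma$ isomorphically to
$X_\tau$ if it labels an arrow $\sigma\to\tau$, and kills $X_\sigma$ if it
labels no arrow leaving $\sigma$. For a line, each $X_\sigma$ is
one-dimensional and the graph determines $X$. In all cases the kernel and the
image of a word are sums of some of the $X_\sigma$.

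An \emph{arm} is a maximal directed path. Its \emph{length} is its number of
arrows, which is at most $n-2$. A \emph{peak} is a vertex with two outgoing
arrows, and a \emph{deep} is a vertex with two incoming arrows. An endpoint of
an arm which is neither of these is an \emph{end} of the line. We write $U_m$
for either of the $m$-dimensional modules whose graph is a directed path. Let
$H=J/\soc A$, and note that $\gel(H)\le2$.

\begin{lemma}\label{lem:uniserial}
For $1\le m\le n-2$ we have $\gel(U_m)\le\min(m,n+1-m)$. In particular
$\gel(U_m)\le q$, and $\gel(U_m)\le q-1$ unless $m$ is $q$ or $q+1$.
\end{lemma}

\begin{proof}
The Loewy length of $U_m$ is $m$. The module $JH$ is the sum of the two modules
$U_{n-2}$, and $H/JH\cong k^2$, so $\gel(U_{n-2})\le3$. Finally, $U_m$ is a
quotient of one of them by a submodule of dimension $n-2-m$.
\end{proof}

\subsection{Removing one layer}

Let $M$ be a finite-dimensional projective-free $A$-module, with projective
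cover $A\otimes V\to M$. As $\soc A$ kills $M$, this induces
$\pi\colon\bar A\otimes V\to M$. Define
\[
 S=xM\cap yM\cap\soc M,\qquad L=\ker\pi,\qquad K=\pi^{-1}(S),\qquad
 \cH=H\otimes V .
\]
Then $JK\subseteq L\subseteq K\subseteq\cH$, so $K$ is a $\Lambda$-module. There
is an exact sequence
\begin{equation}\label{eq:layer}
 0\lrar K\lrar S\oplus(\bar A\otimes V)\lrar M\lrar0
\end{equation}
whose middle term lies in $\la k\ra_1$. Its connecting map is the natural map
$\iota\colon\Omega M\to K$, which has image $L$.

As a vector space $\cH=\cH_x\oplus\cH_y$, where $\cH_x$ and $\cH_y$ are spanned
by the elements $wv$ with $v\in V$ and $w$ finishing with $x$ and $y$
respectively. For $u\in\cH$ write $u=u_x+u_y$ accordingly, and define
$\xi(u),\eta(u)\in V$ by $u\equiv x\,\xi(u)+y\,\eta(u)$ modulo $J\cH$. Then
\begin{alignat}{2}
 xu&=xu_y+b\beta\,\xi(u),&\qquad yu&=yu_x+c\alpha\,\eta(u),\label{eq:action}\\
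 \alpha'u&=\alpha\,\xi(u),&\beta'u&=\beta\,\eta(u).\label{eq:long}
\end{alignat}
Here $xu_y$ and $\alpha V$ lie in $\cH_x$, while $yu_x$ and $\beta V$ lie in
$\cH_y$.

\begin{lemma}\label{lem:rules}
Let $u\in\cH$ and $v\in V$.
\begin{enumerate}
\item[(a)] $xJ\cH\subseteq\cH_x$ and $yJ\cH\subseteq\cH_y$.
\item[(b)] If $xu\in\cH_y$, then $xu=b\beta\,\xi(u)$.
\item[(c)] If $yu=\alpha v$, then $\beta v=c\beta'u$.
\item[(d)] If $u\in K$, $\eta(u)=0$ and $\beta\,\xi(u)\in L$, then $u_x$ and $u_y$
lie in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are read off from~\eqref{eq:action}. In (c),
\eqref{eq:action} gives $v=c\,\eta(u)$, and we apply~\eqref{eq:long}. In (d),
both $xu_x=b\beta\,\xi(u)$ and $yu_y=0$ lie in $L$. Since $xu$ and $yu$ lie in
$L$, so do $xu_y$ and $yu_x$. Thus $\pi(u_x)\in\soc M$. Moreover
$\pi(u_x)\in xM$, and $\pi(u_x)=\pi(u)-\pi(u_y)\in yM$. Hence $u_x\in K$, and
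then $u_y\in K$.
\end{proof}

Call an arm \emph{critical} if its length is $q$ or $q+1$. These lengths lie
strictly between $1$ and $n-2$.

\begin{lemma}\label{lem:shape}
Let $X$ be an indecomposable summand of $K$ with a critical arm from $\sigma$ to
$\tau$.
\begin{enumerate}
\item[(a)] If $\tau$ is a deep, then the other arm into $\tau$ has length $1$.
It starts at a peak whose second arm has length $n-2$ and stops at an end.
\item[(b)] If $\sigma$ is a peak, then the other arm out of $\sigma$ has length
$n-2$ and stops at an end.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that the critical arm finishes with $y$. Take
$0\ne z\in X_\tau$ and write $z=xu'$ with $u'$ at the neighbouring vertex. By
Lemma~\ref{lem:rules}(a,b), $z\in\cH_y$ and $z=b\beta v$, where $v=\xi(u')$. So
$v\ne0$ and $\alpha'u'=\alpha v\ne0$. Thus $u'$ lies at a peak whose second arm
has length $n-2$ and stops at the vertex containing $\alpha v$. If that vertex
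were a deep, then $\alpha v=yu$ for some $u\in X$, and
Lemma~\ref{lem:rules}(c) would give $z\in\beta'X$. This is impossible, because
$\beta'$ finishes with $y$ and is longer than the critical arm.

(b) We may assume that the critical arm starts with $x$. Take
$0\ne u\in X_\sigma$. Then $\beta'u=0$, so $\eta(u)=0$. Put $v=\xi(u)$. We claim
that $\beta v\notin L$. Otherwise $u_x,u_y\in K$ by Lemma~\ref{lem:rules}(d),
and $yxu_x=0=yu_y$. Projecting from $K$ to $X$, we get
$u\in\ker(yx)+\ker(y)$ in $X$. This subspace is a sum of vertex spaces, and
$X_\sigma$ is not among them, so the claim follows.

In particular $v\ne0$. So $\alpha'u=\alpha v\ne0$, and the second arm has length
$n-2$. If it stopped at a deep, Lemma~\ref{lem:rules}(c) would give
$\beta v\in\beta'X\subseteq JK\subseteq L$, contrary to the claim.
\end{proof}

So a summand with a critical arm is a string module of one of four shapes. Call
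it \emph{exceptional} if $\sigma$ is a peak and $\tau$ is a deep.

\begin{lemma}\label{lem:ordinary}
If $X$ is an indecomposable summand of $K$ which is not exceptional, then
$\gel(X)\le q$.
\end{lemma}

\begin{proof}
Suppose that $X$ has no critical arm. By Lemma~\ref{lem:rules}(a),
$xJX\cap yJX=0$, so at every deep one of the two arms has length $1$. The graph
of $JX$ is obtained by deleting the sources, and is therefore a disjoint union
of directed paths. So $JX$ is a sum of modules $U_\ell$, where each $\ell$ is
the length of an arm of $X$. Hence $\gel(JX)\le q-1$ by
Lemma~\ref{lem:uniserial}, and $\gel(X)\le q$.

Now suppose that $X$ has a critical arm of length $\ell$ from $\sigma$ to
$\tau$. If both are ends, then $X=U_{\ell+1}$ and Lemma~\ref{lem:uniserial}
applies.

If $\sigma$ is a peak and $\tau$ is an end, then $X$ is cyclic and both of its
arms have length at least $\ell$. So $\Omega X\subseteq J^{\ell+1}$, which has
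Loewy length $n-\ell\le q$.

If $\sigma$ is an end and $\tau$ is a deep, we may assume that the arm finishes
with $y$. The proof of Lemma~\ref{lem:shape}(a) shows that $b\ne0$. Comparing
graphs, we see that $X$ is isomorphic to the submodule of $H$ generated by $x$
and by the word of length $n-1-\ell\ge2$ starting with $y$. The quotient has
dimension $n-2-\ell\le q-2$, so $\gel(X)\le\gel(H)+q-2\le q$.
\end{proof}

Let $X$ be exceptional, and let $w$ be the word of its critical arm, of length
$\ell$. Interchanging the letters if necessary, assume that $w$ finishes with
$y$. By Lemma~\ref{lem:shape}, $X$ is the $\Lambda$-module with generators
$u\in X_\sigma$ and $u'$ and the single relation
\begin{equation}\label{eq:relation}
 wu=xu' .
\end{equation}

\begin{lemma}\label{lem:exceptional}
The cone of the map $\bar A\to X$ sending $1$ to $u$ has generating length at
most $q$.
\end{lemma}

\begin{proof}
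The cone is $\Omega^{-1}Y$, where $Y$ is the kernel of the surjection
$(u,u')\colon\bar A\oplus A\to X$. Let $Y_1\subseteq\bar A$ and
$Y_2\subseteq A$ be the kernels of the two components. Since $Au\cap Au'$ is
one-dimensional, $Y/(Y_1\oplus Y_2)\cong k$.

The module $Y_1$ is spanned by the words which extend $w$ properly on the left,
and by the word of length $n-1$ with the other starting letter. So
$Y_1\cong U_{n-1-\ell}\oplus k$, and $\gel(Y_1)\le n-1-\ell\le q-1$. The module
$Y_2$ is spanned by $\soc A$, $\beta$ and the words of length at least $2$
starting with $x$. So $J/Y_2\cong k\oplus U_{n-2}$, with generators $x$ and
$y$, and $\gel(J/Y_2)\le3\le q-1$.

Consider the map $Y\to k\oplus J$ whose components are the quotient map above
and the projection to $A$. Its fibre is the fibre of its restriction
$Y_1\oplus Y_2\to J$, which is zero on $Y_1$ and the inclusion on $Y_2$. This
fibre is $Y_1\oplus\Omega(J/Y_2)$, of length at most $q-1$. As
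$k\oplus J\in\la k\ra_1$, we get $\gel(Y)\le q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maxclass}}

It suffices to prove that $\gel(\Omega M)\le q+1$. Let $f\colon\Omega M\to N$ be
a ghost and let $h$ be a composite of $q$ ghosts starting at $N$. The middle
term of~\eqref{eq:layer} lies in $\la k\ra_1$, so $f=g\iota$ for some stable map
$g\colon K\to N$. We show that $hg$ is trivial on each indecomposable summand
$X$ of $K$. By Lemma~\ref{lem:ordinary} we need only consider an exceptional
summand, presented as in~\eqref{eq:relation}. Let $j\colon X\to K$ be the
inclusion.

Let $s$ be the starting letter of $w$, and $s'$ the other letter. Since
$\pi(u)\in S\subseteq sM$, there is an element $u_1\in s(\bar A\otimes V)$ with
$u-u_1\in L$. Then $u_1\in K$, and $wu_1=0$ because $ws\in J^n$. So there is a
homomorphism $\theta\colon X\to K$ with $\theta(u)=u_1$ and $\theta(u')=0$.

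We claim that its image $Au_1$ has generating length at most $q$. If
$u_1\in J\cH$, then $su_1=0$, so $Au_1$ is zero or is a module $U_m$ with
$m\le n-2$, and Lemma~\ref{lem:uniserial} applies. Otherwise \eqref{eq:action}
and~\eqref{eq:long} show that $Ju_1=As'u_1\oplus ksu_1$ with
$As'u_1\cong U_{n-2}$, so $\gel(Au_1)\le4\le q$. This proves the claim, and
therefore $hg\theta=0$.

The composite of $\bar A\to X$ with $j-\theta$ sends $1$ to $u-u_1\in L$. It
lifts along $\iota$, because $\iota$ has image $L$ and $\soc A$ kills
$\Omega M$. As $g\iota$ is a ghost and $\bar A=\Omega^{-1}k$, the map
$g(j-\theta)$ is trivial on $\bar A$. It thus factors through the cone in
Lemma~\ref{lem:exceptional}, and so $hg(j-\theta)=0$. Hence $hgj=0$. It follows
that $hf=hg\iota$ is trivial. \qed

\section{Groups for which the ghost number is infinite}\label{sec:infinite}

In this section we prove the implication $(2)\implies(1)$ of
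Theorem~\ref{thm:main}, over an arbitrary field of characteristic $p$. Fix a
subgroup $Z\le G$ of order $p$, and let $Y=k[G/Z]$. We show that a finite ghost
number forces $Y$ to split into a part in $\thick_G(k)$ and a part without
cohomology. The endomorphisms of $Y$ then constrain the centraliser of $Z$.

The splitting argument is modelled on the representability theorem of Bondal
and Van den Bergh~\cite{BvdB}. A related result of Oppermann and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{OS} says that a proper thick subcategory of the
bounded derived category of a finite-dimensional algebra is never strongly
generated if it contains the perfect complexes. Our hypothesis is weaker than a
bound on generation, since it concerns only ghosts between objects of
$\thick_G(k)$, and the usual universal ghosts need not be of this kind.

\begin{lemma}\label{lem:tower}
There is a sequence of ghosts $Y=Y_0\to Y_1\to Y_2\to\cdots$ in $\stmod(kG)$
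whose fibres lie in $\thick_G(k)$.
\end{lemma}

\begin{proof}
The ring $R_Z$ is a polynomial ring in one variable and is finite over $R_G$.
Let $\zeta_1,\dots,\zeta_s$ be homogeneous generators of the kernel of
$R_G\to R_Z$, and let $\zeta\in R_G$ be a class of degree $d>0$ with non-zero
restriction. Then $R_G/(\zeta_1,\dots,\zeta_s,\zeta)$ is finite-dimensional. Let
$\cT\subseteq\stmod(kG)$ be the thick subcategory of modules on which each
$\zeta_i$ acts nilpotently and $\zeta$ acts invertibly. It contains $Y$, because
a class acts on $Y$ by the map induced from its restriction to $Z$.

Let $X\in\cT$. Choose $m$ so that every $\zeta_i^m$ acts as zero on $X$, and put
$W=\kos{\zeta_1^m}\otimes\dots\otimes\kos{\zeta_s^m}$. By
Section~\ref{subsec:koszul}, $W\in\thick_G(k)$, the $\zeta_i$ act nilpotently on
$W$, and $W\otimes\kos{\zeta}$ is projective. So $W\in\cT$. Furthermore, every
map $\Omega^ik\to X$ extends over $\Omega^iW$. Hence there is a finite sum $F$
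of suspensions of $W$ and a map $F\to X$ which is surjective on $\Tate^i$ for
$0\le i<d$. Since $\zeta$ acts invertibly on both modules, this map is
surjective in all degrees. The map from $X$ to its cone is therefore a ghost in
$\cT$ with fibre $F$. Now iterate, beginning with $X=Y$.
\end{proof}

\begin{prop}\label{prop:split}
If $\gn(kG)$ is finite, then $Y$ is stably isomorphic to $T\oplus T'$, where
$T\in\thick_G(k)$ and
\[
 \uHom(W,T')=0=\uHom(T',W)\qquad\text{for all }W\in\thick_G(k).
\]
\end{prop}

\begin{proof}
Let $l=\gn(kG)$, and take a sequence as in Lemma~\ref{lem:tower}. By the
octahedral axiom, the fibre of each composite $Y_i\to Y_j$ lies in
$\thick_G(k)$. We claim that for every $W\in\thick_G(k)$, every map $W\to Y_0$
becomes trivial in $Y_{2l}$.

Choose $m\ge\max(1,\gel(W))$. Let $D_i$ be the fibre of $Y_i\to Y_{i+m}$, and
choose maps of triangles
\[
\begin{array}{ccccccc}
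\Omega Y_{i+m}&\lrar&D_i&\lrar&Y_i&\lrar&Y_{i+m}\\[2pt]
\downarrow&&\phantom{\scriptstyle d_i}\downarrow{\scriptstyle d_i}&&
\downarrow&&\downarrow\\[2pt]
\Omega Y_{i+m+1}&\lrar&D_{i+1}&\lrar&Y_{i+1}&\lrar&Y_{i+m+1}.
\end{array}
\]
All the vertical maps other than $d_i$ are ghosts. So in Tate cohomology the
image of $d_i$ lies in the image of $\Omega Y_{i+m+1}$, and $d_{i+1}$ kills the
latter. Thus $d_{i+1}d_i$ is a ghost in $\thick_G(k)$, and $D_0\to D_{2l}$ is
trivial. A map $W\to Y_0$ becomes trivial in $Y_m$ by the choice of $m$, so it
lifts to $D_0$. Its composite with $Y_0\to Y_{2l}$ then factors through
$D_0\to D_{2l}$. This proves the claim.

Taking the fibre of $Y\to Y_{2l}$, we obtain a map $a\colon T\to Y$ with
$T\in\thick_G(k)$ through which every map from $\thick_G(k)$ to $Y$ factors. By
Fitting's lemma we may discard summands of $T$ until every endomorphism $\phi$
of $T$ with $a\phi=a$ is invertible. We now use the argument of Wakamatsu's
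lemma. Suppose that $h\colon W\to T$ satisfies $ah=0$, with $W\in\thick_G(k)$.
Then $a$ extends over the cone $T_1$ of $h$, and the extension lifts to a map
$T_1\to T$. The composite $T\to T_1\to T$ is invertible and kills $h$, so $h=0$.

Thus $\uHom(W,a)$ is bijective for all $W\in\thick_G(k)$, and the cone $T'$ of
$a$ satisfies $\uHom(W,T')=0$. By Tate duality $\uHom(T',\Omega W)$ is dual to
$\uHom(W,T')$, so it vanishes as well. In particular the connecting map
$T'\to\Omega^{-1}T$ is trivial, and $Y\cong T\oplus T'$.
\end{proof}

\begin{thm}\label{thm:infinite}
If $\gn(kG)$ is finite, then $C_G(Z)$ is $p$-nilpotent for every subgroup $Z$ of
order $p$.
\end{thm}

\begin{proof}
Put $\bar N=N_G(Z)/Z$ and $\bar C=C_G(Z)/Z$. The group $\bar N$ acts on the right
of $Y=k[G/Z]$. This action identifies $k\bar N$ with the stable endomorphism
ring of $Y$. Indeed, $\uHom_G(Y,Y)\cong\Tate^0(Z,Y)$, and $Z$ fixes the cosets
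in $\bar N$ and permutes the others freely. By Shapiro's lemma,
$\Tate^i(G,Y)\cong\Tate^i(Z,k)$, which is one-dimensional for each $i$. Under
this isomorphism $\bar N$ acts through conjugation on $Z$, so $\bar C$ acts
trivially.

Decompose $Y$ as in Proposition~\ref{prop:split}. There are no maps between $T$
and $T'$, so the projection onto $T$ is a central idempotent $e\in k\bar N$. It
is non-zero, since $Y$ has non-zero Tate cohomology and $T'$ does not.

Let $S$ be a simple right $ek\bar N$-module, and let $f\in ek\bar N$ be a
primitive idempotent with $Sf\ne0$. Then $Yf$ is a stably non-zero summand of
$T$. A non-zero object of $\thick_G(k)$ has non-zero Tate cohomology, so
$\Tate^i(G,Y)f\ne0$ for some $i$. As $f$ is primitive and $\Tate^i(G,Y)$ is
simple, $S\cong\Tate^i(G,Y)$. Hence $\bar C$ acts trivially on $S$.

It follows that $\bar C$ acts unipotently on $ek\bar N$, and therefore through a
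$p$-group. The kernel $O$ of this action acts trivially on a non-zero
projective module, so its order is prime to $p$. The preimage of $O$ in
$C_G(Z)$ is a central extension of $O$ by $Z$. By the Schur--Zassenhaus theorem
it has the form $Z\times O'$, and $O'$ is a normal $p$-complement in $C_G(Z)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:periodic}.

\begin{thebibliography}{99}

\bibitem{AG1}
F.~Altunbulak Aksu and D.~J. Green,
\emph{On the Christensen--Wang bounds for the ghost number of a $p$-group
algebra}, J. Group Theory \textbf{19} (2016); arXiv:1502.05727.

\bibitem{AG2}
F.~Altunbulak Aksu and D.~J. Green,
\emph{The quaternion group has ghost number three},
J. Algebra \textbf{469} (2017); arXiv:1510.09078.

\bibitem{BenBook}
D.~J. Benson, \emph{Representations and cohomology I, II}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{Ben95}
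D.~J. Benson, \emph{Cohomology of modules in the principal block of a finite
group}, New York J. Math. \textbf{1} (1995), 196--205.

\bibitem{BCR}
D.~J. Benson, J.~F. Carlson and G.~R. Robinson,
\emph{On the vanishing of group cohomology},
J. Algebra \textbf{131} (1990), 40--73.

\bibitem{BCCM}
D.~J. Benson, S.~K. Chebolu, J.~D. Christensen and J.~Min\'a\v{c},
\emph{The generating hypothesis for the stable module category of a $p$-group},
J. Algebra \textbf{310} (2007), 428--433.

\bibitem{BvdB}
A.~Bondal and M.~Van den Bergh,
\emph{Generators and representability of functors in commutative and
noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{ButlerRingel}
M.~C.~R. Butler and C.~M. Ringel,
\emph{Auslander--Reiten sequences with few middle terms and applications to
string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{CarCM}
J.~F. Carlson, S.~K. Chebolu and J.~Min\'a\v{c},
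\emph{Freyd's generating hypothesis with almost split sequences},
Proc. Amer. Math. Soc. \textbf{137} (2009), 2575--2580.

\bibitem{CarCM2}
J.~F. Carlson, S.~K. Chebolu and J.~Min\'a\v{c},
\emph{Ghosts and strong ghosts in the stable module category},
Canad. Math. Bull. \textbf{59} (2016).

\bibitem{CCMghosts}
S.~K. Chebolu, J.~D. Christensen and J.~Min\'a\v{c},
\emph{Ghosts in modular representation theory},
Adv. Math. \textbf{217} (2008), 2782--2799.

\bibitem{CCMper}
S.~K. Chebolu, J.~D. Christensen and J.~Min\'a\v{c},
\emph{Freyd's generating hypothesis for groups with periodic cohomology},
Canad. Math. Bull. \textbf{55} (2012); arXiv:0710.3356.

\bibitem{Chr}
J.~D. Christensen,
\emph{Ideals in triangulated categories: phantoms, ghosts and skeleta},
Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{CW1}
J.~D. Christensen and G.~Wang, \emph{Ghost numbers of group algebras},
Algebr. Represent. Theory \textbf{18} (2015), 1--33.

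\bibitem{CW2}
J.~D. Christensen and G.~Wang, \emph{Ghost numbers of group algebras II},
Algebr. Represent. Theory \textbf{18} (2015); arXiv:1310.5682.

\bibitem{Dade}
E.~C. Dade, \emph{Une extension de la th\'eorie de Hall et Higman},
J. Algebra \textbf{20} (1972), 570--609.

\bibitem{Erdmann}
K.~Erdmann, \emph{Blocks of tame representation type and related algebras},
Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{Freyd}
P.~Freyd, \emph{Stable homotopy}, Proc. Conf. Categorical Algebra (La Jolla,
1965), Springer, 1966, 121--172.

\bibitem{OS}
S.~Oppermann and J.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Generating the bounded derived category and perfect ghosts},
Bull. Lond. Math. Soc. \textbf{44} (2012); arXiv:1006.3568.

\bibitem{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II},
Ann. of Math. \textbf{94} (1971), 549--572, 573--602.

\bibitem{Wang}
G.~Wang, \emph{Computations of generating lengths with GAP},
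arXiv:1502.07462.

\end{thebibliography}

\end{document}
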